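\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\nb}{{\mathcal N}_B}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{The maximal index of nilpotency for a matrix of given rank commuting with a nilpotent matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{Let $B$ be a nilpotent matrix over an arbitrary field. For every $r$ we determine the maximal index of nilpotency of a nilpotent matrix of rank at most $r$ that commutes with $B$. The answer is an explicit function of $r$ and of the Jordan form of $B$, and it does not depend on the field. For large $r$ it reduces to Oblak's formula. The case in which the index equals $r+1$ gives the Jordan types that commute with a hook.}

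\bigskip
\noindent{\small{\bf Math. Subj. Class (2020):} 15A27, 15A21, 05A17}

\section{Introduction}

Let $B$ be a nilpotent $n\times n$ matrix with Jordan blocks of sizes $\mu_1\ge\dots\ge\mu_t$, and let $\nb$ be the set of nilpotent matrices that commute with $B$. How large can a Jordan block of $A\in\nb$ be when the rank of $A$ is prescribed? In other words, how is the largest part of the Jordan type of $A$ bounded in terms of the number of parts?

With no condition on the rank, the question was answered by Oblak \cite{oblak}. She proved in characteristic $0$ that the maximal index of nilpotency in $\nb$ is
\begin{equation}\label{eq:oblak}
\max\{2i+\mu_{i+1}+\dots+\mu_{i+j};\ \mu_{i+1}-\mu_{i+j}\le1,\ \ i=0\text{ or }\mu_i\ne\mu_{i+1}\}.
\end{equation}
Iarrobino and Khatami \cite{ik} extended this to all infinite fields. The number \eqref{eq:oblak} is the largest part of the Jordan type of a generic element of $\nb$. Khatami \cite{khatami} found the smallest part, and Basili \cite{basili2} determined the whole type by proving Oblak's recursive conjecture. Irving, Ko\v sir and Mastnak \cite{ikm} gave a second proof, together with a proof of the Box Conjecture.

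These results describe a generic matrix, whose rank is the largest possible. Matrices of smaller rank have been studied for special $B$; see Oblak \cite{oblak2}, Boij, Iarrobino and Khatami \cite{bik}, and the survey \cite{kosir}. The closest result to ours is that of Khatami and Ko\v sir \cite{kk} on the Jordan types that commute with a hook. It concerns the case in which a matrix of rank $r$ reaches the trivial bound $r+1$ for its index. For general $B$ and $r$ we know of no earlier bound better than the minimum of $r+1$ and \eqref{eq:oblak}, and this can be far from the truth. For blocks of sizes $100$ and $10$ and $r=91$ it gives $92$, while the maximal index is $12$.

We find the sharp bound for every $B$, every rank and every field (Theorem \ref{thm:main}). As in \cite{oblak}, we estimate the index by the length of a path in a digraph. The new point is to factor $A$ through its image, so that the path alternates between the Jordan blocks of $B$ and those of the restriction of $B$ to the image of $A$.

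Section \ref{sec:one} treats one Jordan block and fixes the notation. In Section \ref{sec:paths} we count the vertices of an alternating path, and in Section \ref{sec:ladders} we build the extremal matrices. The main theorem is proved in Section \ref{sec:main}. Its consequences and some examples are collected in Section \ref{sec:examples}.

\section{One Jordan block and subpartitions}\label{sec:one}

Throughout, $\FF$ is an arbitrary field. The partition $\sh(B)=\mu=(\mu_1,\dots,\mu_t)$ is the \emph{shape} of $B$, and $\iota(A)=\min\{s;\ A^s=0\}$ is the index of nilpotency of $A$. For an integer $r\ge0$ put
$$\iota_r(\mu)=\max\{\iota(A);\ A\in\nb,\ \rank A\le r\}.$$
If $t=1$, then every $A\in\nb$ is the product of some $B^k$, $1\le k\le n$, with an invertible polynomial in $B$. It has rank $n-k$ and index $\lceil n/k\rceil$. This gives the following.

\begin{proposition}\label{prop:one}
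If $r<n$, then $\iota_r((n))=\lceil n/(n-r)\rceil$. \qed
\end{proposition}

We write $\kappa\subseteq\mu$ if $\kappa=(\kappa_1\ge\kappa_2\ge\dots)$ is a nonempty subsequence of $\mu$. The sum of the parts of $\kappa$ is $|\kappa|$. We obtain $\kappa^-$ from $\kappa$ by deleting the largest part, and $\kappa^{--}$ by deleting the two largest parts. If $\kappa\subseteq\mu$, then $\kappa^-\subseteq\mu^-$ and $\kappa^{--}\subseteq\mu^{--}$ whenever the left sides are nonempty. We denote by $\kappa_{<p}$ the partition formed by the parts smaller than $p$.

Let $a_1$ be the smallest part of $\kappa$, and let $a_{i+1}$ be the smallest part greater than $a_i+1$, as long as there is one. The parts equal to $a_i$ or $a_i+1$ form the $i$-th \emph{group} of $\kappa$. The group is \emph{flat} if it has no part $a_i+1$. The number of groups is denoted by $\rho=\rho(\kappa)$. It is the least number of sets $\{x,x+1\}$ that cover all the parts, and $\kappa$ is \emph{almost rectangular} if $\rho=1$. Define
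\begin{align*}
u(\kappa)&=(\text{sum of the first group})+2\,(\text{number of the other parts}),\\
\delta(\kappa)&=\begin{cases}
\rho,&\text{if none of the groups $2,\dots,\rho$ is flat},\\
\rho+a_i-2i+1,&\text{if $i\ge2$ is the largest index of a flat group}.
\end{cases}
\end{align*}
The number $u(\kappa)$ is the length of one of the $B$-paths of \cite{oblak} for the shape $\kappa$. Since $a_1\ge1$ and $a_{i+1}\ge a_i+2$, we have
\begin{equation}\label{eq:delta}
\rho\le\delta(\kappa)\le a_\rho-\rho+1 .
\end{equation}

For $c\ge1$ let $w_c(\ell)$ be $0$, $c$ or $1$ according as $\ell<c$, $\ell=c$ or $\ell>c$, and put
$$u_c(\kappa)=\sum_i\big(w_c(\kappa_i)+w_c(\kappa_i-1)\big).$$
Thus a part $x$ contributes $0$ if $x<c$, it contributes $x$ if $x\in\{c,c+1\}$, and it contributes $2$ if $x\ge c+2$. So $u=u_{a_1}$, and
\begin{equation}\label{eq:uc}
u_c(\kappa)\le u(\kappa)\quad\text{if all parts of $\kappa$ are at least $c$.}
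\end{equation}

We use one result from the literature.

\begin{theorem}[{Basili \cite[Proposition 2.4]{basili}}]\label{thm:basili}
Over an algebraically closed field, the largest rank of a matrix in $\nb$ is $n-\rho(\mu)$. \qed
\end{theorem}

In particular, $\rank A\le n-\rho(\mu)$ for all $A\in\nb$ over any field.

\section{The digraph of a factorization and its paths}\label{sec:paths}

Let $R=\FF[[y]]$. We regard $M=\FF^n$ as an $R$-module on which $y$ acts as $B$, so that $\nb$ is the set of its nilpotent endomorphisms. A \emph{block} $P$ of size $|P|=\ell\ge1$ is a module isomorphic to $R/(y^\ell)$, with a chosen generator $v_P$. Given a finite set of blocks and a linear order on the blocks of each size, put
$$\wt(P,Q)=\begin{cases}
|Q|-|P|,&\text{if }|P|<|Q|,\\
1,&\text{if $|P|=|Q|$ and $P$ does not strictly precede $Q$},\\
0,&\text{otherwise.}
\end{cases}$$
The next lemma is a variant of \cite[Proposition 2.3]{basili}.

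\begin{lemma}\label{lem:triang}
Let $X$ be a nilpotent endomorphism of a finite-dimensional $R$-module $M\oplus N$. Suppose that either $N=0$, or $X(M)\subseteq N$ and $X(N)\subseteq M$. Then $M$ and $N$ can be decomposed into blocks, and the blocks of each size can be ordered, so that the component of $X$ from $P$ to $Q$ has its image in $y^{\wt(P,Q)}Q$ for all $P,Q$.
\end{lemma}

\begin{proof}
For $|P|\ne|Q|$ the condition holds for every homomorphism. For a module $V$ put $V_\ell=\ker y^\ell/(\ker y^{\ell-1}+y\ker y^{\ell+1})$. The generators of the blocks of size $\ell$ give a basis of $V_\ell$, and every basis is obtained after a linear change of these generators. The map $X$ induces a nilpotent map on $M_\ell\oplus N_\ell$. The kernel of each of its powers is the sum of a subspace of $M_\ell$ and a subspace of $N_\ell$. So it is strictly triangular in an ordered basis contained in $M_\ell\cup N_\ell$. Choose the generators and the order accordingly.
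\end{proof}

For the rest of this section fix $A\in\nb$ with $\rank A\le r$ and $\iota(A)=s\ge2$. Let $N$ be the image of $A$, and define $X$ on $M\oplus N$ by $X(v,v')=(v',Av)$. Then $X$ is nilpotent and $X^2|_M=A$. Decompose $M$ and $N$ as in Lemma \ref{lem:triang}. Give each block the \emph{colour} $M$ or $N$, and consider the digraph that has an edge of weight $\wt(P,Q)$ from $P$ to $Q$ whenever $P$ and $Q$ have different colours. Since $X^{2s-2}|_M\ne0$, it contains a path $P_1,\dots,P_{2s-1}$, with repetitions allowed, which begins and ends in colour $M$ and satisfies
\begin{equation}\label{eq:budget}
\sum_i\wt(P_i,P_{i+1})\le|P_{2s-1}|-1 .
\end{equation}
From now on we use only this path.

Discard the blocks that the path does not meet. If two remaining blocks of the same size and colour are adjacent in the order, replace one of them by the other throughout the path and discard it. This changes no weight. So we may assume that the colours of the blocks of size $\ell$, read in order, form an alternating word $W_\ell$. Let $f_\ell$ and $g_\ell$ be the numbers of its letters $M$ and $N$, and let $m_\ell=\min\{f_\ell,g_\ell\}$. We call $\ell$ an \emph{occupied level} if $W_\ell$ is nonempty. An occupied level is \emph{positive}, \emph{neutral} or \emph{negative} according as $f_\ell-g_\ell$ is $1$, $0$ or $-1$. Let $\nu$ and $\lambda$ be the partitions with $g_\ell$ and $m_\ell$ parts equal to $\ell$, respectively. Then $\mu$ has at least $f_\ell$ parts equal to $\ell$, and
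\begin{equation}\label{eq:size}
r\ge|\nu|=|\lambda|+(\text{sum of the negative levels}).
\end{equation}
Let $\ell_0$ and $T$ be the lowest and the highest occupied level. Put $\tau=1$ if $T$ is positive and $\tau=0$ otherwise.

We turn the path into a walk on the integers with steps $\pm1$. Start at $T+1$, move monotonically to $|P_1|$, then to $|P_2|$, and so on, and finally return to $T+1$. For an edge between two blocks of the same size $\ell$, stay at $\ell$ if its weight is $0$, and make the detour $\ell,\ell+1,\ell$ if its weight is $1$. Let $e_\ell$ be the number of steps from $\ell$ to $\ell+1$. It is also the number of steps from $\ell+1$ to $\ell$, so the walk visits a level $\ell\le T$ exactly $e_\ell+e_{\ell-1}$ times. Each edge of the path accounts for as many upward steps as its weight. Hence \eqref{eq:budget} gives
\begin{equation}\label{eq:e}
\sum_{\ell=1}^Te_\ell\le T,\qquad e_\ell\ge1\ \text{ for }\ell_0\le\ell\le T,\qquad e_\ell=0\ \text{ for }\ell<\ell_0 .
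\end{equation}

A \emph{gap} is a pair $G=(\ell,\ell')$ of occupied levels $\ell<\ell'$ with no occupied level between them. It is \emph{mixed} if one end is positive and the other is negative. Put $e(G)=\min\{e_\ell,\dots,e_{\ell'-1}\}$.

\begin{lemma}\label{lem:count}
We have
\begin{align}
s&\le\tau+\sum_\ell e_\ell(g_\ell+g_{\ell+1}),\label{eq:count1}\\
s&\le\tau+\sum_\ell e_\ell(m_\ell+m_{\ell+1})+\sum_{G\text{ mixed}}e(G).\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be the concatenation of the words $W_\ell$ over all visits of the walk to occupied levels. The blocks of the path that belong to a single visit occur in increasing order. So the word $MNM\cdots M$ of length $2s-1$ is a subsequence of $W$. Let $\eta$ be the number of ends of $W$ that carry the letter $N$. Since $W$ begins and ends with $W_T$, we have $\eta=0,1,2$ for $T$ positive, neutral, negative.

The word $W$ has $\sum e_\ell(g_\ell+g_{\ell+1})$ letters $N$. There are at least $s-1$ of them, and at least $s$ if $\eta>0$. This is \eqref{eq:count1}.

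Next, $W$ changes colour at least $2s-2+\eta$ times. Put $\varepsilon_\ell=1$ for neutral $\ell$ and $\varepsilon_\ell=0$ otherwise, so that $W_\ell$ changes colour $2m_\ell-\varepsilon_\ell$ times. Let $J(\ell,\ell')$ be the number of changes ($0$ or $1$) at the junction in $W_\ell W_{\ell'}$, minus $(\varepsilon_\ell+\varepsilon_{\ell'})/2$. The number of changes in $W$ is
$$2\sum_\ell e_\ell(m_\ell+m_{\ell+1})-\varepsilon_T+\sum J(\ell,\ell'),$$
where the last sum runs over the pairs of consecutive visits to occupied levels. We have $J(\ell,\ell)=0$. For a gap $G=(\ell,\ell')$, the sum $J(\ell,\ell')+J(\ell',\ell)$ equals $2$ if $G$ is mixed, is at most $0$ if both ends are neutral, and equals $0$ in the other cases. The walk crosses $G$ equally often in both directions, at most $e(G)$ times in each. Since $\eta+\varepsilon_T=2-2\tau$, we obtain \eqref{eq:count2}.
\end{proof}

\begin{lemma}\label{lem:average}
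Let $\phi_1,\dots,\phi_T$ be nonnegative numbers, not all zero, with $\phi_\ell=0$ for $\ell<\ell_0-1$. If $\phi_c$ is the largest of them, then $\sum_{\ell\le c}e_\ell\le c$ and
$$\sum_\ell e_\ell\phi_\ell\le\sum_\ell w_c(\ell)\phi_\ell .$$
If equality holds in the second inequality, then $\sum_\ell e_\ell=T$, and $\phi_\ell=\phi_c$ whenever $\ell\le c$ and $e_\ell>0$, or $\ell>c$ and $e_\ell>1$.
\end{lemma}

\begin{proof}
Put $e'_\ell=e_\ell$ for $\ell\le c$ and $e'_\ell=e_\ell-1$ for $c<\ell\le T$. Since $c\ge\ell_0-1$, these numbers are nonnegative by \eqref{eq:e}, and their sum is at most $c$. Hence $\sum e'_\ell\phi_\ell\le c\,\phi_c$, and all the assertions follow.
\end{proof}

For $\phi_\ell=g_\ell+g_{\ell+1}$ the right side in Lemma \ref{lem:average} is $u_c(\nu)$. So \eqref{eq:count1} gives
\begin{equation}\label{eq:nu}
s\le\tau+u_d(\nu)\quad\text{for some }d\ge1 .
\end{equation}

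\section{Ladders}\label{sec:ladders}

A \emph{ladder} is given by integers $1\le x_1<\dots<x_k$, where $k\ge2$ and $x_2=x_1+1$, and for each $j$ by a sequence of $\beta_j\ge1$ blocks of size $x_j$, called the $j$-th \emph{chain}. Put $d_j=x_{j+1}-x_j$, and let $v_j$ be the generator of the first block of the $j$-th chain.

For $1\le h\le k$ we define an endomorphism $X_h$ of the direct sum of all the blocks. It vanishes on the chains $1,\dots,h-1$. On a chain $j\ge h$ it sends the generator of each block to the generator of the next block, and the generator of the last block to $v_{j-1}+y^{d_j}v_{j+1}$. Here the first term is omitted if $j=h$ and the second if $j=k$. Every cycle in the digraph of $X_h$ involves a positive power of $y$, so $X_h$ is nilpotent. Put $\theta_j=(\beta_j+\beta_{j+1})/d_j$ for $j<k$, and
\begin{equation}\label{eq:L}
L=\beta_k+x_1\theta_1+\sum_{j=2}^{k-1}d_j\theta_j=x_1\beta_1+x_2\beta_2+2(\beta_3+\dots+\beta_k).
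\end{equation}
We call the ladder \emph{regular} if $\max_j\theta_j$ is attained only at indices $j$ with $d_j=1$.

\begin{lemma}\label{lem:ladder}
For a regular ladder there are $h$ and $L'\ge L$ such that the component of $X_h^{L'-1}$ from the first to the last block of the $k$-th chain is nonzero.
\end{lemma}

\begin{proof}
Let $h$ be the largest index at which $\theta_h$ is maximal, so $d_h=1$. Consider a path in the digraph of $X_h$ from the first to the last block of the $k$-th chain. If it passes $e_j$ times from the chain $j$ to the chain $j+1$, then it has $\beta_k+\sum e_jd_j\theta_j$ vertices. It contributes $y^{\sum e_jd_j}$ to the component, and this is nonzero exactly when $\sum e_jd_j\le x_k-1$.

If the path meets the chain $h$, then $e_j\ge1$ for $h\le j<k$. Among such paths with a nonzero contribution, the number of vertices is therefore largest exactly when $e_h=x_h$ and $e_j=1$ for $j>h$. There is just one such path, and its number of vertices is
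$$L'=\beta_k+x_h\theta_h+\sum_{j>h}d_j\theta_j .$$
We have $L'\ge L$, since $x_1+d_2+\dots+d_h=x_h$ and $\theta_h$ is maximal. The paths that avoid the chain $h$ are the paths of $X_{h+1}$. So the components of $X_h^{L'-1}$ and $X_{h+1}^{L'-1}$ differ by $y^{x_k-1}\ne0$, and one of them is nonzero.
\end{proof}

Let $\kappa$ be a partition and $M_\kappa$ a direct sum of blocks whose sizes are its parts. Suppose that $\kappa$ has $f$ parts equal to $x$. The \emph{positive chain} at $x$ (for $f\ge1$) consists of the corresponding $f$ blocks of $M_\kappa$, separated by $f-1$ new blocks of size $x$. The \emph{negative chain} at $x$ (for $f\ge0$) consists of $f+1$ new blocks of size $x$, separated by the $f$ blocks of $M_\kappa$.

Take a ladder that contains all blocks of $M_\kappa$ and whose chains are alternately positive and negative. Let $N$ be the sum of its new blocks. Then $X_h$ maps $M_\kappa$ to $N$ and $N$ to $M_\kappa$. Hence $X_h^2|_{M_\kappa}$ is a nilpotent endomorphism of rank at most $\dim N$.

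The \emph{standard ladder} of $\kappa$ has a positive chain at $a_i$ and a negative chain at $a_i+1$ for each group $i$. (The shape of its module $N$ is the image of $\kappa$ under the Burge map $\alpha$ of \cite{ikm}.)

\begin{lemma}\label{lem:standard}
The standard ladder is regular, with $\dim N=|\kappa|+\rho(\kappa)$ and $L=2u(\kappa)+1$. In particular, $M_\kappa$ has a nilpotent endomorphism of index at least $u(\kappa)$.
\end{lemma}

\begin{proof}
The two chains of a group with $z$ parts have $2z$ blocks in total. The corresponding $\theta_j$ is $2z$, and each of the two chains has at most $2z-1$ blocks. If $d_j\ge2$, then $\theta_j\le\max\{\beta_j,\beta_{j+1}\}$, so $\theta_j$ is not maximal. The value of $\dim N$ is clear, and that of $L$ follows from \eqref{eq:L}. The last chain is negative, so Lemma \ref{lem:ladder} gives $X_h^{2u(\kappa)}|_N\ne0$. Hence $X_h^{2u(\kappa)-2}|_{M_\kappa}\ne0$.
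\end{proof}

\section{Maximal index of nilpotency for a given rank}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $B$ be a nilpotent matrix over any field, with $\sh(B)=\mu=(\mu_1,\dots,\mu_t)$, and let $r\ge0$. The maximal index of nilpotency $\iota_r(\mu)$ of a matrix of rank at most $r$ in $\nb$ is the largest of the following numbers:
\begin{itemize}
\item[\rm(a)] $\lceil\mu_i/(\mu_i-r)\rceil$, where $\mu_i>r$;
\item[\rm(b)] $u(\kappa)$, where $\kappa\subseteq\mu$ and $|\kappa|-\delta(\kappa)\le r$;
\item[\rm(c)] $u(\kappa)+1$, where $\kappa\subseteq(\mu_2,\dots,\mu_t)$ and $|\kappa|\le r$;
\item[\rm(d)] $u(\kappa)+2$, where $\kappa\subseteq(\mu_3,\dots,\mu_t)$, $|\kappa|+\rho(\kappa)\le r$, and the smallest part of $\kappa$ is less than $\mu_2$.
\end{itemize}
\end{theorem}

The list is nonempty, because $\mu_t$ gives an entry in (a) or in (b). Denote its largest entry by $\Phi$. We begin with the upper bound.

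\begin{theorem}\label{thm:upper}
If $A\in\nb$ and $\rank A\le r$, then $\iota(A)\le\Phi$.
\end{theorem}

\begin{proof}
We may assume that $s=\iota(A)\ge2$, and we use the notation of Section \ref{sec:paths}. If $\lambda'\subseteq\lambda$, then $|\lambda'|\le r$ and $\lambda'\subseteq\mu$. If moreover $\tau=1$, then $\lambda'\cup(T)\subseteq\mu$, and so $\lambda'\subseteq\mu^-$. By (b) and (c),
\begin{equation}\label{eq:obs}
\tau+u(\lambda')\le\Phi\quad\text{for all }\lambda'\subseteq\lambda .
\end{equation}

\medskip\noindent\emph{Step 1: a subpartition $\kappa$ with $s\le u(\kappa)$.}
For each mixed gap $(\ell,\ell')$ we \emph{mark} the index $\ell$ if $\ell$ is positive, and the index $\ell'-1$ if $\ell'$ is positive. Different gaps have different marks. Put $\chi_\ell=1$ if $\ell$ is marked and $\chi_\ell=0$ otherwise, and let
$$\phi_\ell=m_\ell+m_{\ell+1}+\chi_\ell .$$
By \eqref{eq:count2} we have $s\le\tau+\sum e_\ell\phi_\ell$, so not all $\phi_\ell$ vanish. We choose an index $c$ with $\phi_c$ maximal, as follows. If there are mixed gaps and the highest one has the form $(\ell,\ell+1)$, we take the largest such index. Otherwise we take the smallest.

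Divide the positive levels that are at least $c$ into \emph{runs}: two of them are in the same run if there is no negative level between them. Number the runs $1,\dots,k$ from the top, and let $q_i$ and $p_i$ be the highest and the lowest level of the $i$-th run. Let $\sigma$ consist of the parts of $\lambda$ that are at least $c$, and put
$$\kappa=\sigma\cup(p_1,\dots,p_k).$$
Since $\phi_c>0$, the partition $\kappa$ has a part equal to $c$ or $c+1$. Also $\kappa\subseteq\mu$.

A marked index $\ell\ge c$ is either some $q_i$ (if the lower end of its gap is positive) or some $p_i-1$ (if the upper end is positive). If $\tau=1$, then $T=q_1$ is not the lower end of any gap, and $\tau\le w_c(q_1)$. Finally, $w_c(q_i)\le w_c(p_i)$. So Lemma \ref{lem:average} gives
\begin{equation}\label{eq:chain}
\begin{aligned}
s\le\tau+\sum_\ell e_\ell\phi_\ell&\le u_c(\sigma)+\tau+\sum_\ell w_c(\ell)\chi_\ell\\
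&\le u_c(\sigma)+\sum_{i=1}^k\big(w_c(q_i)+w_c(p_i-1)\big)\le u_c(\kappa).
\end{aligned}
\end{equation}
By \eqref{eq:uc} and (b), we are done if $r\ge|\kappa|-\delta(\kappa)$.

There is a negative level between any two runs. If $k=0$, or if there is a negative level above $q_1$, then \eqref{eq:size} gives $r\ge|\kappa|$ and we are done. So we assume that $k\ge1$ and that no negative level lies above $p_1$. In this case \eqref{eq:size} gives $r\ge|\kappa|-p_1$.

\medskip\noindent\emph{Step 2: the case $p_1\le c+1$.}
Here $k=1$. The only index $\ell\ge c$ that can be marked is $c$, and it can be marked only if $p_1=c+1$. If $c$ is not marked, then $s\le\tau+u_c(\sigma)$ by \eqref{eq:chain}. Thus $\sigma$ is nonempty, and $s\le\Phi$ by \eqref{eq:uc} and \eqref{eq:obs}.

Suppose that $c$ is marked. Then the highest mixed gap is $G=(b,c+1)$, with $b$ negative. The partition $\nu$ consists of $\sigma$, whose parts are at least $c+1$, and of parts at most $b$, whose sum we call $r_0$. If $r\ge|\kappa|-1$ we are done. So let $r\le|\sigma|+c-1$, which implies $b\le r_0\le c-1$.

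Suppose that $\sigma$ has $z\ge1$ parts, and take $d$ as in \eqref{eq:nu}. If $d>b$, then $u_d(\nu)=u_d(\sigma)\le u(\lambda')$, where $\lambda'$ consists of the parts of $\sigma$ that are at least $d$. This $\lambda'$ is nonempty, as $s\ge2$. If $d\le b$, then
$$u_d(\nu)\le r_0+2z\le(c+1)+2(z-1)\le u(\sigma).$$
In both cases $s\le\Phi$ by \eqref{eq:obs}.

Suppose that $\sigma$ is empty, so that $\phi_c=1$ and $b\le r\le c-1$. By our rule, $c$ is the smallest index at which $\phi$ is maximal. Hence $\phi_\ell=0$ for $\ell<c$. So $\lambda$ is empty and $G$ is the only mixed gap. By Lemma \ref{lem:average} we have $(c+1-b)\,e(G)\le c$, and \eqref{eq:count2} gives
$$s\le1+\Big\lfloor\frac c{c+1-b}\Big\rfloor=\Big\lceil\frac{c+1}{c+1-b}\Big\rceil\le\Big\lceil\frac{c+1}{c+1-r}\Big\rceil .$$
The last number occurs in (a), because $c+1$ is a part of $\mu$.

\medskip\noindent\emph{Step 3: the case $p_1\ge c+2$.}
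Here $\kappa^-\subseteq\mu^-$ and $|\kappa^-|\le|\kappa|-p_1\le r$. By (c), $\Phi\ge u_c(\kappa^-)+1=u_c(\kappa)-1$. We may therefore assume that equality holds throughout \eqref{eq:chain}. This has the following consequences.
\begin{itemize}
\item[(E1)] $q_1=T$, and for $i\ge2$ the next occupied level above $q_i$ is negative.
\item[(E2)] If $p_i>c$, then there is a next occupied level $z_i$ below $p_i$, and it is negative. (If $p_k=c$, we put $z_k=0$.)
\item[(E3)] Equality holds in Lemma \ref{lem:average}, and $e(G)=e_\ell$ for every mixed gap $G$ with mark $\ell$.
\end{itemize}
For $i<k$ we have $z_i>p_{i+1}$. The parts of $\kappa$ in $[p_{i+1},p_i)$ lie in $[p_{i+1},z_i]$, so they can be covered by $z_i-p_{i+1}$ sets $\{x,x+1\}$. The parts below $p_k$ can be covered by $z_k$ such sets. Hence for every $h\le k$,
\begin{equation}\label{eq:cover}
\sum_{i\ge h}z_i-\sum_{i>h}p_i\ge\rho(\kappa_{<p_h}).
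\end{equation}

Write $\rho=\rho(\kappa)$. Let $j\in\{0,\dots,k\}$ be the largest integer such that, for each $i\le j$, we have $q_i=p_i$ and the $i$-th group of $\kappa$ \emph{counted from the top} contains both $p_i$ and $p_i-1$. Then $z_i=p_i-1$ for $i\le j$. Suppose that $j=k$, or that $j\ge1$ and there is a negative level strictly between $q_{j+1}$ and $z_j$. Then each $p_i$ with $i>j$ is exceeded by its own negative level below $z_j$. So \eqref{eq:size} gives $r\ge|\kappa|-j\ge|\kappa|-\delta(\kappa)$, and we are done.

Otherwise put $p=p_{j+1}$ and $q=q_{j+1}$. By (E1), $q$ is the highest occupied level below $z_j$, or $q=T$ if $j=0$. By \eqref{eq:size} and \eqref{eq:cover},
\begin{equation}\label{eq:r}
r\ge|\kappa|-j-p+\rho(\kappa_{<p}).
\end{equation}
Let $i=\rho-j\ge1$, and let $x$ be the largest part in the $i$-th group of $\kappa$, now counted from the bottom as usual. Then $p\le x\le q$. There are three cases.

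\smallskip\noindent\emph{Case 1: $x=p$, $i\ge2$, and the $i$-th group is flat.}
Then $a_i=p$, $\rho(\kappa_{<p})=i-1$ and $\delta(\kappa)=j+p-(i-1)$. So \eqref{eq:r} says that $r\ge|\kappa|-\delta(\kappa)$.

\smallskip\noindent\emph{Case 2: $q>p$, and Case 1 does not hold.}
The level $q$ is positive and is not one of $p_1,\dots,p_k$, so $\kappa\cup(q)\subseteq\mu$. Put $\kappa^*=(\kappa\cup(q))^{--}$. The two deleted parts are at least $c+2$. They are $q$ and $x$ if $j=0$, and they are at least $p_1$ and $p_1-1>q$ if $j\ge1$. Since $q\ge c+1$, we get
$$u(\kappa^*)+2\ge u_c(\kappa^*)+2\ge u_c(\kappa)=s .$$
Also $\kappa^*\subseteq\mu^{--}$, and its smallest part is at most $c+1<\mu_2$. By (d), it suffices to show that $|\kappa^*|+\rho(\kappa^*)$ is at most the right side of \eqref{eq:r}.

Let $j=0$, so that $\kappa^*=\kappa^-$ and $|\kappa^*|=|\kappa|-x$. We need $\rho(\kappa^-)\le\rho(\kappa_{<p})+x-p$. This is clear if $x>p$. If $x=p$, then the top group is not flat, because $\kappa$ has a part smaller than $p$ and Case 1 does not hold. So $\rho(\kappa)=\rho(\kappa_{<p})$, as required.

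Let $j\ge1$. Then $q\le p_1-2j$, and
\begin{align*}
|\kappa^*|+\rho(\kappa^*)&\le\big(|\kappa|+q-2p_1+1\big)+\big(j+q-p+\rho(\kappa_{<p})\big)\\
&\le|\kappa|-3j+1-p+\rho(\kappa_{<p}),
\end{align*}
which is less than the right side of \eqref{eq:r}.

\smallskip\noindent\emph{Case 3: $q=p$, and Case 1 does not hold.}
Then $x=p$, and the $i$-th group is flat by the maximality of $j$. So $i=1$. Thus $p$ is the smallest part of $\kappa$, $p\in\{c,c+1\}$, and $k=\rho=j+1$. Since $p_1\ge c+2$, we have $j\ge1$. The highest mixed gap is therefore $(p_1-1,p_1)$, and $c$ is the largest index at which $\phi$ is maximal. By (E3), $e_\ell=1$ for $c<\ell\le T$ and $\sum_{\ell\le c}e_\ell=c$.

By \eqref{eq:size} we have $r\ge|\kappa|-j-p+|\nu_{<p}|$. We shall show that $|\nu_{<p}|\ge p-1$, which gives $r\ge|\kappa|-\rho\ge|\kappa|-\delta(\kappa)$. We may assume that $p\ge2$.

There is an occupied level below $p$. For $p=c+1$ this is (E2). For $p=c$, the gap $(c,z_j)$ is mixed with mark $c$, and $z_j=a_2\ge c+2$. By (E3), $e_c\le e_{c+1}=1$. Hence $e_\ell>0$ for some $\ell<c$, and so $\ell_0<c$.

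Let $b$ be the highest occupied level below $p$. In both cases $c$ is marked, and $\phi_c=m_p+1$ because all parts of $\kappa$ in $\{c,c+1\}$ equal $p$. By (E3), $\phi_\ell=m_p+1$ for $b\le\ell\le p-1$. For $\ell=p-1$ this reads $m_{p-1}+\chi_{p-1}=1$. If $m_{p-1}=1$, then $\nu$ has a part $p-1$. Otherwise $p-1$ is marked, so $b$ is negative. If $b=p-1$, then again $\nu$ has a part $p-1$. If $b<p-1$, then $0<\phi_{p-2}=m_{p-2}$. So $b=p-2\ge1$ and $g_b\ge2$, and therefore $|\nu_{<p}|\ge2(p-2)\ge p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each number in the list we construct $A\in\nb$ of rank at most $r$ whose index is at least that number. We set $A=0$ on the blocks of $M$ that are not mentioned.

(a) Apply Proposition \ref{prop:one} to a block of size $\mu_i$.

(c) By Lemma \ref{lem:standard}, there are a nilpotent endomorphism $A$ of $M_\kappa$ and a vector $v$ with $A^{u(\kappa)-1}v\ne0$. Extend $A$ by sending the generator of a further block, of size $\mu_1$, to $v$. The image lies in $M_\kappa$, and the index is at least $u(\kappa)+1$.

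(b) If none of the groups $2,\dots,\rho$ is flat, take the endomorphism from Lemma \ref{lem:standard}. Its rank is at most $|\kappa|-\rho=|\kappa|-\delta(\kappa)$ by Theorem \ref{thm:basili}.

Otherwise let $i\ge2$ be the largest index of a flat group. Let $f$ be the number of its parts, and write $a=a_i$. We form a ladder as follows. The groups below the $i$-th get the same chains as in the standard ladder. The $i$-th group gets a positive chain at $a$. Each group $i'>i$ gets a negative chain at $a_{i'}$ and a positive chain at $a_{i'}+1$. The signs alternate, the last chain is positive, and
$$\dim N=|\kappa|+(i-1)-a-(\rho-i)=|\kappa|-\delta(\kappa)\le r,\qquad L=2u(\kappa)-1 .$$
If the ladder is regular, then by Lemma \ref{lem:ladder} some $X_h^2|_{M_\kappa}$ has index at least $u(\kappa)$.

Suppose that it is not regular. Let $\theta=\max_j\theta_j$, and let $S$ be the largest number of parts in a group other than the $i$-th. As in Lemma \ref{lem:standard}, $\theta\ge2S$, and every chain except the one at $a$ has at most $2S-1$ blocks. Since $\theta$ is attained with $d_j\ge2$, the chain at $a$ must be involved, and $2S\le\theta\le f+S-1$. Hence $f\ge2$ and $\theta\le2f-2$. If $U$ is the number of parts of $\kappa$ greater than $a$, then \eqref{eq:L} gives $L\le(a-1)\theta+(2f-1)+4U$. Therefore
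$$u(\kappa)\le a(f-1)+1+2U .$$
Let $\kappa'$ be obtained from the parts of $\kappa$ that are at least $a$ by deleting the largest one. Then $u(\kappa')=a(f-1)$ if $U=0$, and $u(\kappa')=af+2(U-1)$ if $U>0$. As $a\ge3$, in both cases $u(\kappa')+1\ge u(\kappa)$. The deleted part is at least $a+\rho-i$, so $|\kappa'|\le\dim N\le r$. Now apply (c) to $\kappa'$.

(d) Suppose first that $\mu_2\le a_\rho$. Then $\mu_2=a_\rho>a_1$ and the top group is flat. The partition $\hat\kappa=\kappa\cup(\mu_2)$ has $u(\hat\kappa)=u(\kappa)+2$ and $|\hat\kappa|-\delta(\hat\kappa)=|\kappa|+\rho-1\le r$, so (b) applies.

Now let $\mu_2\ge a_\rho+1$. Take the standard ladder of $\kappa$, with $X_h$ and $L'\ge2u(\kappa)+1$ as in Lemma \ref{lem:ladder}. Let $P$ and $Q$ be two further blocks of $M$, of sizes $\mu_1$ and $\mu_2$. Add to $X_h$ a surjection from $P$ onto the first block of the last chain, and an injection from the last block of that chain into $Q$. The resulting map $X$ is nilpotent and interchanges $P\oplus Q\oplus M_\kappa$ and $N$. The component of $X^{L'+1}$ from $P$ to $Q$ is nonzero. So the restriction of $X^2$ to $P\oplus Q\oplus M_\kappa$ has index at least $u(\kappa)+2$, and its rank is at most $\dim N=|\kappa|+\rho\le r$.

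Together with Theorem \ref{thm:upper}, this proves that $\iota_r(\mu)=\Phi$.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

If $r\ge n-1$, then every $\kappa\subseteq\mu$ is allowed in (b). The numbers in (c) and (d) are at most $u(\kappa\cup(\mu_1))$, and those in (a) are at most $\mu_i$. So $\iota_r(\mu)=\max_{\kappa\subseteq\mu}u(\kappa)$, which is Oblak's formula \eqref{eq:oblak}.

Only few subpartitions have to be tried in general. Call $\kappa\subseteq\mu$ \emph{tight} if no part $x$ of $\mu$ left over by $\kappa$ satisfies $a_1+2\le x<\kappa_1$. A tight subpartition is determined by its first group and its number of parts, so there are at most $t^3$ of them. We note that \eqref{eq:delta} implies
\begin{equation}\label{eq:top}
|\kappa|-\delta(\kappa)\ge\begin{cases}
|\kappa^-|+\rho-1,&\text{if the top group is flat},\\
|\kappa^-|+\rho,&\text{otherwise.}
\end{cases}
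\end{equation}

\begin{proposition}
In Theorem \ref{thm:main} it suffices to take tight subpartitions.
\end{proposition}

\begin{proof}
Let $\kappa$ be not tight, with a leftover part $x$ as above. We find an entry of the list that has the same value and a smaller $|\kappa|$. Replacing a part by a smaller one does not increase the quantity $|\cdot|+\rho(\cdot)$. So in (c) and (d) we may replace $\kappa_1$ by $x$.

In (b) we pass to $\kappa^*=(\kappa\cup(x))^{--}\subseteq\mu^{--}$. Its smallest part is $a_1<\mu_2$, and $u(\kappa^*)+2=u(\kappa)$. It equals $\kappa^-$, or arises from $\kappa^-$ by replacing $\kappa_2$ with $x<\kappa_2$. Thus $|\kappa^*|+\rho(\kappa^*)\le|\kappa^-|+\rho(\kappa^-)$, which is at most the right side of \eqref{eq:top} unless the top group is flat and $\kappa_1=\kappa_2$. In that case either $x\le\kappa_2-2$, or $x=\kappa_2-1$ and $\rho(\kappa^*)\le\rho$. In both cases $|\kappa^*|+\rho(\kappa^*)\le|\kappa^-|+\rho-1$. So $\kappa^*$ is allowed in (d).
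\end{proof}

Over an infinite field the bound is attained for each possible number of Jordan blocks.

\begin{corollary}
If $\FF$ is infinite and $0\le r\le n-\rho(\mu)$, then some $A\in\nb$ has rank exactly $r$ and index $\iota_r(\mu)$.
\end{corollary}

\begin{proof}
Take $A_0\in\nb$ of rank at most $r$ and index $\iota_r(\mu)$, and apply Lemma \ref{lem:triang} to it with $N=0$. For $\wt(P,Q)\le h<|Q|$ let $E_{PQ}^h$ send $v_P$ to $y^hv_Q$ and vanish on the other blocks. These maps span a linear space $\mathcal U\subseteq\nb$ that contains $A_0$. Over the algebraic closure, every element of $\nb$ is similar to an element of $\mathcal U$, by Lemma \ref{lem:triang}. By Theorem \ref{thm:basili} and since $\FF$ is infinite, $\mathcal U$ contains a matrix of rank $n-\rho(\mu)$.

List the maps $E_{PQ}^h$ in order of decreasing $h$. Let $\mathcal U_j$ be the span of the first $j$ of them, and let $r_j$ be the largest rank on $A_0+\mathcal U_j$. We claim that $r_j\le r_{j-1}+1$. Lift an endomorphism to a $t\times t$ matrix over $R$, and append the diagonal matrix with entries $y^{\mu_i}$. The dimension of the cokernel is the least order in $y$ of a $t\times t$ minor of the result. Let $A'+\xi E_{PQ}^h$ have rank $r_j$, where $A'\in A_0+\mathcal U_{j-1}$ and $\xi\in\FF$. One of its minors, which has the form $\Delta+\xi y^h\Delta'$, has order $n-r_j$. Then $\Delta$ or $\Delta+y^{h+1}\Delta'$ has order at most $n-r_j+1$. Both are minors belonging to elements of $A_0+\mathcal U_{j-1}$, and the claim follows.

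Hence $r_j=r$ for some $j$. The conditions $\rank A=r$ and $A^{\iota_r(\mu)-1}\ne0$ define nonempty Zariski open subsets of the affine space $A_0+\mathcal U_j$, and these subsets meet.
\end{proof}

A matrix of rank at most $s-1$ and index at least $s$ has shape $(s,1^{n-s})$. So the theorem also describes the shapes that commute with a hook.

\begin{corollary}\label{cor:hook}
Let $3\le s\le n$. Over any field, $\nb$ contains a matrix of shape $(s,1^{n-s})$ if and only if there is an almost rectangular $\kappa\subseteq\mu$ that satisfies one of the following conditions:
\begin{itemize}
\item[\rm(i)] $|\kappa|=s$;
\item[\rm(ii)] $|\kappa|=s-1$ and $\kappa\subseteq\mu^-$;
\item[\rm(iii)] $|\kappa|=s-2$ and $\mu_1\ge a_1+2$, where $a_1$ is the smallest part of $\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $r=s-1$. The three conditions give $\iota_r(\mu)\ge s$ by (b), by (c), and by (b) for $\kappa\cup(\mu_1)$, respectively.

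Conversely, suppose that some entry of the list is at least $r+1$. Note that $u(\kappa)\le|\kappa|$, with equality only for almost rectangular $\kappa$. In (a) we must have $\mu_i=s$, which is (i). In (c) we get (ii). In (d), $\kappa$ is almost rectangular and $|\kappa|=s-2$. Then either (iii) holds, or $\mu_1=\mu_2=a_1+1$ and replacing a part $a_1$ by $\mu_2$ gives (ii). In (b) with $\rho=1$ we get (i). In (b) with $\rho\ge2$, \eqref{eq:top} gives $|\kappa^-|+\rho\le s\le u(\kappa)=u(\kappa^-)+2$. So $\kappa^-$ is almost rectangular and satisfies (iii).
\end{proof}

In characteristic $0$ this is essentially the theorem of Khatami and Ko\v sir \cite{kk}. Condition (iii) is slightly wider than the third case of their statement, because it imposes nothing on the second largest leftover part. For instance, it shows that $(10,4,1)$ commutes with $(6,1^9)$.

\begin{example}
For $\mu=(4,3,2^2,1)$, the running example of \cite{oblak}, Corollary \ref{cor:hook} applies to all $3\le s\le9$, and $\iota_r(\mu)=\min\{r+1,9\}$. For $\mu=(100,10)$ we get $\iota_9=10$, $\iota_{10}=11$, $\iota_r=12$ for $11\le r\le91$, and $\iota_r=\lceil100/(100-r)\rceil$ for $92\le r\le99$. The values for $92\le r\le 98$ come only from (a). \hfill$\square$
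\end{example}

\begin{example}
For $\mu=(5^2,4^2,1^{13})$ the values are
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$r$&$0$--$14$&$15$--$16$&$17$--$22$&$23$--$25$&$26$--$28$&$\ge29$\\
\hline
$\iota_r(\mu)$&$r+1$&$15$&$18$&$19$&$20$&$21$\\
\hline
\end{tabular}
\end{center}
The value at $r=17$ comes only from (b), with $\kappa=(5^2,4^2)$. The value at $r=23$ comes only from (d), with $\kappa=(4^2,1^{13})$. The value at $r=26$ comes only from (c), with $\kappa=(5,4^2,1^{13})$. Together with the previous example, this shows that none of the four families can be omitted. \hfill$\square$
\end{example}

\begin{example}
The maximal index for a given rank does not depend on the field, but the set of all pairs $(\rank A,\iota(A))$ does. For $\mu=(m+1,m-1)$, the pair $(2m-2,m)$ occurs exactly when $\mu$ commutes with $(m,m)$. Britnell and Wildon \cite{bw} showed that, for suitable $m$, this holds over some finite fields and fails over others. \hfill$\square$
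\end{example}

Theorem \ref{thm:main} concerns only the largest part of $\sh(A)$. We have not determined the shapes that are maximal in the dominance order among the matrices of rank at most $r$ in $\nb$. For $r=n-\rho(\mu)$ they are given by Basili's theorem \cite{basili2}.

\end{document}
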